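\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{mathpazo}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Higher Tensors of Generalised Cartan Geometry\\[4pt] to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Generalised Cartan geometry produces covariant tensors beyond the generalised Riemann tensor. We determine their content at every order in derivatives. The tensor $\Xi$ of Hassler, Hul\'ik and Osten \cite{HHO} is proved to be independent of the generalised Riemann tensor, and at linear order in the connection no further tensor of higher order exists. Our main result is non-linear. Every polynomial O$(d,d)$-covariant tensor that contains derivatives, and does not depend on the undetermined part of the connection, vanishes on all solutions of the two-derivative field equations. This holds in every dimension for tensors given by a dimension-independent formula, and above an explicit dimension for all others. As an application, we show that dimension-independent corrections to double field theory which leave generalised diffeomorphisms undeformed do not change its solutions at any order in $\alpha'$.
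\end{abstract}

\tableofcontents

\section{Introduction}

The local invariants of Riemannian geometry are known. They are built from the Riemann tensor and its covariant derivatives, and many of them survive when Einstein's equations are imposed. This is how one tells a black hole from flat space. No such list is available for the O$(d,d)$-covariant geometry of string backgrounds \cite{Siegel,HullZ,HHZ,CSW}. There is a generalised Riemann tensor \cite{Siegel,JLP,HZ1}, but it involves components of the connection that the generalised metric and the dilaton leave undetermined. These drop out of the generalised Ricci tensor $\cR_{MN}$ and the scalar curvature $\cR$, whose vanishing gives the field equations.

Hassler, Hul\'ik and Osten \cite{HHO} identified the construction of Pol\'a\v{c}ek and Siegel \cite{PS} as a generalised Cartan geometry and examined the additional curvatures that it contains. They reduced these to a single tensor $\Xi$ of third order in derivatives. They expressed its mixed projections through covariant derivatives of the generalised Riemann tensor, and gave evidence that its two remaining projections are new. The framework has since been developed further \cite{HOS1,Osten,HOS2}, and larger gauge algebras lead to curvatures of ever higher order \cite{Butter}. One may hope that the missing Riemann tensor, or at least some function of its derivatives, appears further up in this hierarchy. We therefore ask:
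\begin{center}
``What do the covariant tensors of generalised geometry, taken at all orders,\\ know about a string background?''
\end{center}

We call a tensor \emph{physical} if it does not depend on the undetermined part of the connection. Our main result, theorem~\ref{thm:main}, is that for a physical tensor $T$ containing at least one derivative
\begin{equation}
\boxed{\quad \cR_{MN}=0,\quad \cR=0\qquad\Longrightarrow\qquad T=0\,.\quad}
\label{eq:headline}
\end{equation}
There is no restriction on the number of derivatives or indices if $T$ is given by the same formula in all dimensions. For tensors that exist only in a particular dimension we need an explicit lower bound on that dimension. In this range, no physical tensor distinguishes the Schwarzschild solution from flat space. For tensors that may depend on the connection, theorem~\ref{thm:linear} extends the analysis of \cite{HHO} to all orders at the linear level. Table~\ref{tab:summary} compares these statements with earlier ones.

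\begin{table}[t]
\centering\small
\begin{tabular}{p{3.3cm}|p{5.4cm}p{5.4cm}}
 & earlier work & this article\\ \hline
pure projections of $\Xi$ & appear to be new \cite{HHO} & are new for $d\geq4$\\[3pt]
higher tensors & order three analysed \cite{HHO} & at every order $\geq 3$, derivatives of $\cR_{KL,MN}$ and $\Xi$ up to non-linear terms\\[3pt]
physical tensors & Riemann tensor and its square are not among them \cite{HZ1,HZ2} & all vanish on-shell, in the range of theorem~\ref{thm:main}\\[3pt]
undeformed generalised diffeomorphisms & obstructions at orders $\alpha'$ and $\alpha'^3$ \cite{HZ1,HW} & no correction to the solutions at any order, in the metric formalism
\end{tabular}
\caption{Summary of the results.}
\label{tab:summary}
\end{table}

The closest earlier results concern fixed orders. Hohm and Zwiebach showed that the generalised Riemann tensor does not contain the ordinary one \cite{HZ2}, and that no four-derivative term in the generalised metric reproduces its square \cite{HZ1}. Hronek and Wulff analysed invariant actions up to order $\alpha'^3$ by expanding in the number of fields \cite{HW}. They also allow for corrected double Lorentz transformations, which we do not. Butter \cite{Butter} gauged the shifts of the undetermined components, found that only $\cR_{MN}$ and $\cR$ remain in the Lorentz curvature, and proposed to continue this process to a tower of higher curvatures. Equation \eqref{eq:headline} shows that no physical tensor obtained from such a tower survives on-shell. There is no conflict with the canonical connection of \cite{CMMS}. That connection uses the anchor map, and so is not O$(d,d)$-covariant in our sense.

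The proof exploits the fact that an O$(d,d)$-covariant formula holds for every solution of the section condition. This includes those for which flat space is non-Riemannian \cite{MP} and has infinitely many Killing vectors \cite{BOP}. We evaluate $T$ on non-linear superpositions of plane waves, known as perturbiners \cite{BG,RS,CKL}, and derive the Ward identity of these Killing vectors. We then show that this identity and gauge invariance have no common solution. The last step uses graphs in a stable range of dimensions, in the spirit of Markl's treatment of natural operators \cite{Markl}.

Section~\ref{sec:setup} fixes conventions and defines the classes of tensors. Section~\ref{sec:higher} treats tensors that depend on the connection, and section~\ref{sec:physical} proves the main result. Section~\ref{sec:alpha} applies it to higher-derivative corrections, and section~\ref{sec:outlook} lists what remains open. Two algebraic facts are proved in the appendix.

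\section{Covariant tensors in the generalised metric formalism}\label{sec:setup}

\subsection{Connection and curvatures}

We follow the conventions of \cite{HHO} and assume $d\geq4$. The fields are the generalised metric $\cH_{MN}$ and the generalised dilaton $\phi$. Doubled indices $K,L,\dots$ are raised with the O$(d,d)$-metric $\eta$, and $\cH_M{}^K\cH_K{}^N=\delta_M^N$. All derivatives lie in a fixed $\eta$-isotropic subspace, the \emph{section}. Generalised diffeomorphisms act on vectors, and likewise on $\cH$, by the generalised Lie derivative:
\begin{equation}
\cL_\xi V_M=\xi^N\partial_NV_M+(\partial_M\xi^N-\partial^N\xi_M)V_N,\qquad
\delta_\xi\phi=\xi^N\partial_N\phi-\tfrac12\partial_N\xi^N .
\label{eq:gauge}
\end{equation}

A generalised Levi-Civita connection $\nabla_MV_N=\partial_MV_N+\Gamma_{M,N}{}^KV_K$ is compatible with $\eta$, $\cH$ and $\phi$, and has vanishing torsion $\Gamma_{[K,LM]}=0$. It takes the form $\Gamma=\hat\Gamma+\Sigma$ \cite{HZ1}. Here $\hat\Gamma$ is a polynomial in $\cH$, $\partial\cH$ and $\partial\phi$. The undetermined part $\Sigma$ is any traceless tensor with $\Sigma_{K,(LM)}=\Sigma_{[K,LM]}=0$ whose three indices lie in the same eigenspace of $\cH$. From the non-covariant expression
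\begin{equation}
r_{KL,MN}=2\partial_{[K}\Gamma_{L],MN}+2\Gamma_{[K|,M}{}^Q\Gamma_{|L],QN}
\end{equation}
one forms the two covariant tensors \cite{HZ1,HHO}
\begin{align}
\cR_{KL,MN}&=r_{KL,MN}+r_{MN,KL}-\Gamma^Q{}_{KL}\Gamma_{Q,MN},\\
\Xi_{P,KL,MN}&=\tfrac12\Big(\nabla_Pr_{MN,KL}+\Gamma^Q{}_{MN}\big(r_{QP,KL}+\partial_Q\Gamma_{P,KL}\big)\Big)-(KL\leftrightarrow MN).
\end{align}
The action $S_0=\int e^{-2\phi}\cR$ has the field equations $\cR_{MN}=0=\cR$ \cite{HHZ}. On the standard section $\partial_M=(\partial_m,0)$, with $\cH$ parametrised by a metric $g$ and a two-form, these are the NS-NS equations. The solutions in the statements of our results are of this kind, with $g$ invertible and of any signature.

We use the following terminology.
\begin{enumerate}
\item A \emph{tensor} of order $\nu$ and rank $q$ is a linear combination of contractions of $\eta$, $\cH$, $\Gamma$, $\partial\phi$ and their derivatives that transforms with $\cL_\xi$. It has $q$ free indices, and in each term the number of derivatives plus the number of factors $\Gamma$ is $\nu$.
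\item A tensor is \emph{physical} if it does not depend on $\Sigma$. Setting $\Sigma=0$, we then write it in terms of $\cH$ and $\phi$ alone.
\item A physical tensor is \emph{universal} if the same combination of contractions, with the same coefficients, is a tensor for all $d$. Traces of undifferentiated $\eta$ and $\cH$ alone are not allowed here, since they would hide factors of $d$.
\end{enumerate}
For example, $\cR_{MN}$ and $\cR$ are universal. The definition makes no reference to how a tensor was constructed. Any polynomial combination of generalised Cartan curvatures in the metric formalism that depends only on $\cH$ and $\phi$ is therefore physical, whatever the model algebra.

\subsection{Complex sections}\label{sec:complex}

Identities between the above expressions, and in particular the covariance of a tensor, remain true for complex fields on any complex section. Indeed, they are polynomial identities in the values and derivatives of the fields at a point. The complex generalised metrics with two $d$-dimensional eigenspaces form an irreducible variety, namely an open subset of a Grassmannian. Those built from a real metric and two-form are Zariski dense in it. So the identities hold for complex fields on the standard section. By Witt's theorem, O$(2d,\C)$ maps every isotropic subspace into the standard section, and all our expressions are covariant under this group.

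We may thus work in a basis in which $\eta$ and the flat background are
\begin{equation}
\eta=\delta_{ab}\oplus(-\delta_{\bar a\bar b}),\qquad \cH_0=\delta_{ab}\oplus\delta_{\bar a\bar b},\qquad\phi=0 .
\end{equation}
We call $a,b,\dots$ left and $\bar a,\bar b,\dots$ right indices. Both are contracted with Kronecker symbols, which is also the meaning of a dot. For exponentials $e^{p_iX}$ with momenta $p_i=(k_i,\bar k_i)$, the section condition reads
\begin{equation}
k_i\cdot k_j=\bar k_i\cdot\bar k_j\qquad\text{for all }i,j.
\label{eq:section}
\end{equation}
An invertible metric $g$ corresponds to a section that is the graph of an isometry between the left and right spaces. It can be rotated to the \emph{diagonal section} $k=\bar k$. But \eqref{eq:section} also admits \emph{chiral} momenta $(k,0)$ with $k^2=0$, and both of our proofs use them.

\section{Higher tensors for the generalised Levi-Civita connection}\label{sec:higher}

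Call a projection \emph{pure} if all its indices are left or all are right.

\begin{theorem}\label{thm:linear}
(a) The pure projections of $\Xi$ are not linear combinations of contractions of $\eta$, $\cH$, the generalised Riemann tensor and its covariant derivatives.

(b) Up to terms at least quadratic in $\Gamma$, every tensor of order $\nu\geq3$ is a linear combination of contractions of $\nabla^{\nu-2}\cR_{KL,MN}$ and $\nabla^{\nu-3}\Xi$ with $\eta$ and $\cH$.
\end{theorem}

Both parts use the fact that, at linear order in $\Gamma$,
\begin{equation}
\partial_Pr_{KL,MN}=\tfrac12\partial_P\cR_{KL,MN}-\Xi_{P,KL,MN}.
\label{eq:dr}
\end{equation}

\paragraph{Independence of $\Xi$.} Let $k\neq0$ be a left null vector, and let $e,f$ be orthonormal left vectors orthogonal to $k$. On the flat background take $\Gamma=\Sigma$ with
\begin{equation}
\Sigma=\big(2\,k\otimes(e\wedge f)-e\otimes(f\wedge k)-f\otimes(k\wedge e)\big)\,e^{pX},\qquad p=(k,0).
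\end{equation}
This is traceless and has no totally antisymmetric part. At linear order,
\begin{equation}
r=\big((k\wedge e)\otimes(k\wedge f)-(k\wedge f)\otimes(k\wedge e)\big)\,e^{pX}
\end{equation}
is antisymmetric under exchange of the two index pairs. So $\cR_{KL,MN}$ and all its covariant derivatives vanish at this order, while $\Xi=-k\otimes r$ does not. The same example with right indices completes the proof of (a).

\paragraph{Absence of further tensors.} The compatibility conditions express $\partial\cH$ and $\partial\phi$ through $\Gamma$. Hence a tensor of order $\nu$ can be written as
\begin{equation}
T=w^{K,LM}(\partial)\,\Gamma_{K,LM}+O(\Gamma^2).
\end{equation}
Here $w$ is antisymmetric in $LM$ and homogeneous of degree $\nu-1$, and free indices are suppressed. On the flat background with $\Gamma=0$ we have $\delta_\xi\Gamma_{K,LM}=-2\partial_K\partial_{[L}\xi_{M]}$ and $\delta_\xi T=0$. Therefore $p_Kp_Lw^{K,LM}(p)=0$ in the ring $\C[p]/(\eta^{MN}p_Mp_N)$.

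Over this ring, contraction with $p$ is exact on two-forms. It is also exact on one-forms whose coefficients have degree at least two (appendix~\ref{app}). The first fact gives $p_Kw^{K,LM}=p_Kv^{KLM}$ with $v$ totally antisymmetric. The second then gives
\begin{equation}
w^{K,LM}=v^{KLM}+p_P\,t^{PK,LM},\qquad t^{PK,LM}=-t^{KP,LM}.
\end{equation}
Averaging over O$(d)\times$O$(d)$, we may take $v$ and $t$ invariant. By the first fundamental theorem of invariant theory \cite{Weyl} they are then built from $\eta$ and $\cH$.

The term with $v$ multiplies the torsion and drops out. So $T=\frac12t^{PK,LM}(\partial)\,r_{PK,LM}$ at linear order. As $t$ has degree $\nu-2\geq1$, we can substitute \eqref{eq:dr}. Replacing $\partial$ by $\nabla$ only changes non-linear terms, which proves (b). \qed

\section{Physical tensors}\label{sec:physical}

We now turn to the main result, which holds at the full non-linear level. By a perturbative solution we mean a solution that is a formal power series in a parameter $\kappa$ and reduces to flat space at $\kappa=0$.

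\begin{theorem}\label{thm:main}
Let $T$ be a physical tensor of order $\nu\geq1$ and rank $q$.

(a) If $n\geq2$ satisfies
\begin{equation}
3n+\lfloor q/2\rfloor+2\leq2d,
\label{eq:bound}
\end{equation}
then $T=O(\kappa^{n+1})$ on every perturbative solution, whatever the value of $\nu$.

(b) If \eqref{eq:bound} holds for $n=\max(\nu,2)$, then $T$ vanishes on every solution.

(c) If $T$ is universal, it vanishes on every solution in every dimension.
\end{theorem}

For $q\leq3$ one may take $n=5$ in $d=10$, and $n=16$ in $d=26$.

Fix $n\geq2$ satisfying \eqref{eq:bound}. Sections~\ref{sec:waves}--\ref{sec:diagrams} show that $T$ vanishes on superpositions of up to $n$ plane waves. Section~\ref{sec:all} deduces the theorem from this.

\subsection{Superpositions of plane waves}\label{sec:waves}

\paragraph{The linearised theory.} Near $\cH_0$ the generalised metric is determined by its mixed block $h_{a\bar b}=\cH_{a\bar b}$. Put $\psi=(h,\phi)$ and write the field equations as
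\begin{equation}
E(\psi)=\sL\psi+Q(\psi)=0 .
\end{equation}
Here $Q$ is at least quadratic in $\psi$, and every term has two derivatives. The linear part is \cite{HullZ}
\begin{equation}
\begin{aligned}
(\sL\psi)_{a\bar b}&=\Box h_{a\bar b}-\partial_{\bar b}G_a-\partial_a\bar G_{\bar b}, &\qquad G_a&=\partial_{\bar b}h_{a\bar b}+2\partial_a\phi,\\
(\sL\psi)_0&=\partial_a\partial_{\bar b}h_{a\bar b}+4\Box\phi, & \bar G_{\bar b}&=\partial_ah_{a\bar b}+2\partial_{\bar b}\phi,
\end{aligned}
\end{equation}
with $\Box=\partial_a\partial_a=\partial_{\bar a}\partial_{\bar a}$. In terms of $(\lambda_a,\bar\lambda_{\bar a})=2(\xi^a,\xi^{\bar a})$, the transformations \eqref{eq:gauge} begin with
\begin{equation}
\delta h_{a\bar b}=\partial_{\bar b}\lambda_a+\partial_a\bar\lambda_{\bar b},\qquad
\delta\phi=-\tfrac14(\partial_a\lambda_a+\partial_{\bar a}\bar\lambda_{\bar a}).
\label{eq:lingauge}
\end{equation}
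The Noether identities of $S_0$ are linear in $E$. Up to terms containing both $\psi$ and $E$, they read
\begin{equation}
\partial_{\bar b}E_{a\bar b}+\partial_aE_0=0,\qquad\partial_aE_{a\bar b}+\partial_{\bar b}E_0=0 .
\label{eq:noether}
\end{equation}

For modes $e^{pX}$ with $s=k^2=\bar k^2\neq0$, direct substitution gives two facts.
\begin{itemize}
\item[(i)] If $J$ satisfies \eqref{eq:noether}, then $\sL\psi=J$ is solved by $h_{a\bar b}=J_{a\bar b}/s$ and $\phi=J_0/(2s)$.
\item[(ii)] If $\sL\psi=0$, then $\psi$ is pure gauge, with $\lambda=G/s$ and $\bar\lambda=\bar G/s$.
\end{itemize}
Neither of them requires the section to be diagonal.

\paragraph{Non-linear superpositions.} Consider $m$ plane waves
\begin{equation}
h=\ep_i\otimes\bar\ep_i\,e^{p_iX},\quad\phi=0,\qquad k_i^2=\ep_i\cdot k_i=\bar\ep_i\cdot\bar k_i=0,\qquad k_i\neq0\neq\bar k_i ,
\label{eq:wave}
\end{equation}
whose momenta satisfy \eqref{eq:section}. Write $s_{ij}=k_i\cdot k_j$. For $I\subset\{1,\dots,m\}$ put $p_I=\sum_{i\in I}p_i$ and $s_I=k_I^2$. We always assume that $s_I\neq0$ for $|I|\geq2$.

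Let $t_1,\dots,t_m$ be commuting variables with $t_i^2=0$, and let $t_I=\prod_{i\in I}t_i$. An \emph{$m$-wave solution} is a solution of $E(\psi)=0$ of the form
\begin{equation}
\psi=\sum_{I\neq\emptyset}t_I\,\psi_I\,e^{p_IX}
\end{equation}
whose terms with $|I|=1$ are the waves \eqref{eq:wave}.

Such a solution is constructed recursively. Suppose the equations hold for all proper subsets of $I$. The coefficient of $t_I$ in $E=0$ has the form $\sL(\psi_Ie^{p_IX})=J_I$ with a known source. The coefficient of $t_I$ in the Noether identities says that $J_I$ satisfies \eqref{eq:noether}. So (i) provides $\psi_I$.

The solution is unique up to gauge transformations. If two of them agree on all proper subsets of $I$, then by (ii) a transformation $1+t_I\delta_\zeta$ makes them agree on $I$. It only changes coefficients whose label contains $I$.

\paragraph{Form factors.} Let $F_m$ be the coefficient of $t_1\cdots t_m$ in $T(\psi)$ at $X=0$, for the recursively constructed solution. We will prove by induction that
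\begin{equation}
F_m=0\qquad\text{for all }m\leq n\text{ and all waves as above.}
\label{eq:claim}
\end{equation}
The case $m=0$ holds because $T$ vanishes on flat space. Let $1\leq m\leq n$ and assume the claim for fewer than $m$ waves. Setting some of the $t_i$ to zero gives a solution with fewer waves, so
\begin{equation}
T(\psi)=t_1\cdots t_m\,F_m\,e^{(p_1+\dots+p_m)X}.
\label{eq:top}
\end{equation}
A transformation $1+t_I\delta_\zeta$ changes this by $t_I\cL_\zeta T(\psi)=0$. Hence \eqref{eq:top} holds for every $m$-wave solution with the given waves.

\subsection{Two Ward identities}\label{sec:ward}

Contract each index of $F_m$ with a left or a right vector. The argument is symmetric between left and right. So we may assume that the number $q'$ of left vectors, called $z_\alpha$, is at most $\lfloor q/2\rfloor$.

\paragraph{Gauge invariance.} If $\ep_i=k_i$, the $i$-th wave has the form \eqref{eq:lingauge} with $\lambda=0$ and $\bar\lambda=\bar\ep_ie^{p_iX}$. An $m$-wave solution is then obtained by applying $1+t_i\delta_\xi$ to the solution for the other $m-1$ waves. As $T$ vanishes on the latter,
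\begin{equation}
F_m\big|_{\ep_i\to k_i}=0 .
\label{eq:ward1}
\end{equation}

\paragraph{Chiral Killing vectors.} Choose left vectors $k_0$ and $\ep_0$ with
\begin{equation}
k_0^2=k_0\cdot\ep_0=k_0\cdot k_i=0,\qquad k_0+k_i\neq0,
\label{eq:soft}
\end{equation}
and set $\xi=(\ep_0,0)\,e^{p_0X}$ with $p_0=(k_0,0)$. The momenta $p_0,p_1,\dots,p_m$ satisfy the section condition. The inhomogeneous terms \eqref{eq:lingauge} vanish, so $\xi$ is a Killing vector of the flat background, of the type found in \cite{BOP}.

By \eqref{eq:gauge}, $\xi$ does not rotate right indices, and it rotates left indices with the antisymmetric matrix
\begin{equation}
\Lambda z=k_0\,(\ep_0\cdot z)-\ep_0\,(k_0\cdot z).
\end{equation}
It therefore acts linearly on $\psi$. It maps the $i$-th wave to the wave with the same right data and with
\begin{equation}
k_i'=k_i+k_0,\qquad\ep_i'=(\ep_0\cdot k_i)\,\ep_i+\Lambda\ep_i .
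\label{eq:primed}
\end{equation}
This again satisfies \eqref{eq:wave}, and none of the $s_{ij}$ changes. We claim that
\begin{equation}
\sum_{i=1}^mF_m\big|_{(\ep_i,k_i)\to(\ep_i',k_i')}+\sum_\alpha F_m\big|_{z_\alpha\to\Lambda z_\alpha}=\sum_{i=1}^m(\ep_0\cdot k_i)\,F_m .
\label{eq:ward2}
\end{equation}

To see this, let $\psi^{(i)}$ be the recursive solution in which the $i$-th wave is replaced by \eqref{eq:primed}. Let $\chi_i$ be the sum of its terms that contain $t_i$. Since $t_i^2=0$ and $\psi^{(i)}=\psi$ at $t_i=0$, the field $\chi_i$ solves the field equations linearised around $\psi$. So does $\delta_\xi\psi$.

The difference $\delta_\xi\psi-\sum_i\chi_i$ contains only terms $t_Ie^{(p_I+p_0)X}$ with $|I|\geq2$. A term with minimal $I$ is annihilated by $\sL$, and $(k_I+k_0)^2=s_I\neq0$. By (ii) it can be removed by subtracting a linearised solution $t_I\delta_{\zeta_I}\psi$. Repeating this gives
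\begin{equation}
\delta_\xi\psi=\sum_i\chi_i+\sum_{|I|\geq2}t_I\,\delta_{\zeta_I}\psi .
\end{equation}
Now take the first variation of $T$ around $\psi$. The left side gives $\cL_\xi T(\psi)$. The $\chi_i$ give the first sum in \eqref{eq:ward2}. The last terms give $t_I\cL_{\zeta_I}T(\psi)$, which vanishes by \eqref{eq:top}. Writing out $\cL_\xi T(\psi)$ at $X=0$ yields \eqref{eq:ward2}.

\subsection{Solving the Ward identities}\label{sec:diagrams}

The recursion contracts only indices of the same chirality and divides only by the $s_I$. Hence $F_m$ is a polynomial in the scalar products of left vectors, those of right vectors, and the $s_I^{-1}$. It is linear in each $\ep_i$ and each $z_\alpha$.

Fix all right vectors, which fixes the numbers $s_{ij}$. For $m\geq2$ we may assume that the matrix $(s_{ij})$ is invertible. Indeed, the right data form an irreducible variety, and the example $s_{ij}=1-\delta_{ij}$ shows that the assumption holds on a non-empty open subset. We will show that all coefficients of $F_m$, as a polynomial in the remaining left products, vanish there. By continuity they then vanish everywhere.

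\paragraph{Diagrams.} Introduce a \emph{wave vertex} for each $i=1,\dots,m$ and an \emph{index vertex} for each $\alpha$. Put $\ep_\alpha=z_\alpha$ and $k_\alpha=0$. From now on $i,j,l$ denote vertices of either kind. Then $F_m$ is a polynomial $f$ in
\begin{equation}
a_{ij}=\ep_i\cdot k_j\quad(\text{an \emph{arrow} }i\to j),\qquad
b_{ij}=\ep_i\cdot\ep_j\quad(\text{a \emph{bond} }i\sim j).
\end{equation}
Its monomials are diagrams in which every vertex is either the tail of one arrow or an end of one bond. Every arrow points to a wave vertex other than its tail.

Let $A_{ij}=\partial/\partial a_{ij}$ and $B_{ij}=\partial/\partial b_{ij}$, with the convention $A_{ii}=A_{i\alpha}=B_{ii}=0$. For a wave vertex $i$, identity \eqref{eq:ward1} becomes
\begin{equation}
\sum_j\big(s_{ij}A_{ij}+a_{ji}B_{ij}\big)f=0 .
\label{eq:poly1}
\end{equation}

For the second identity, put $a_{0j}=\ep_0\cdot k_j$, $b_{0i}=\ep_0\cdot\ep_i$ and $c_i=k_0\cdot\ep_i$. The substitution \eqref{eq:primed} at the vertex $i$ acts by
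\begin{equation}
a_{li}\to a_{li}+c_l,\qquad a_{ij}\to a_{0i}a_{ij}-c_ia_{0j},\qquad b_{ij}\to a_{0i}b_{ij}+b_{0i}c_j-c_ib_{0j}.
\end{equation}
The first replacement is the operator $e^{D_i}$ with $D_i=\sum_lc_lA_{li}$. The substitution $z_\alpha\to\Lambda z_\alpha$ has the same form, with $a_{0\alpha}=0$ and $D_\alpha=0$. So \eqref{eq:ward2} reads
\begin{equation}
\sum_ie^{D_i}\Big[a_{0i}+\sum_j(b_{0i}c_j-c_ib_{0j})B_{ij}-c_i\sum_ja_{0j}A_{ij}\Big]f=\sum_ia_{0i}f .
\end{equation}
Since $k_0$ can be rescaled, this holds at each order in $c$ separately. We need only the second order:
\begin{equation}
\sum_i\Big[\tfrac12a_{0i}D_i^2+\sum_j(b_{0i}c_j-c_ib_{0j})D_iB_{ij}-c_i\sum_ja_{0j}D_iA_{ij}\Big]f=0 .
\label{eq:poly2}
\end{equation}

\paragraph{Independence of the monomials.} So far \eqref{eq:poly1} and \eqref{eq:poly2} hold when evaluated on vectors in $\C^d$. We show that they hold coefficient by coefficient. This is the purpose of the bound \eqref{eq:bound}.

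Regard $\ep_0$ as one more index vertex. A monomial in \eqref{eq:poly2} is then a diagram in which two vertices other than $0$ carry a factor $c$ in place of their arrow or bond. In both identities a monomial has at most $\lfloor(m+q'-1)/2\rfloor$ bonds.

Choose linearly independent $k_1,\dots,k_m$ with the given products $s_{ij}$, inside a non-degenerate subspace $K\subset\C^d$ of dimension $\max(m,2)$. Choose $k^j\in K$ with $k^j\cdot k_l=\delta^j_l$. By \eqref{eq:bound},
\begin{equation}
\dim K^\perp\geq d-n\geq2+\lfloor(m+q'-1)/2\rfloor .
\end{equation}
So $K^\perp$ contains orthonormal vectors $e$, $e'$ and one further vector for each possible bond. Put $k_0=e+\mathrm{i}e'$.

Suppose that some monomial in one of the identities has a non-zero coefficient. Among these, take one with the largest number of bonds, and assign vectors to its vertices as follows:
\begin{itemize}
\item $e$ to a vertex carrying $c$;
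\item the same further unit vector to both ends of a bond, with different vectors for different bonds;
\item $k^j$ to the tail of an arrow pointing to $j$.
\end{itemize}
This respects \eqref{eq:wave} and \eqref{eq:soft}. Any monomial that is non-zero on these vectors has the same factors $c$ as the chosen one and contains all its bonds. If its coefficient is non-zero, it has no other bonds by maximality, and then its arrows agree as well. The identity thus evaluates to the coefficient of the chosen monomial, a contradiction.

\paragraph{Three rules.} Write $\co{\cdots}$ for the coefficient of a diagram in $f$. In each relation below we display only the part of the diagram that changes. A diagram with an arrow from a vertex to itself, or to an index vertex, has coefficient zero.

The coefficient of $a_{0j}c_ic_l$ in \eqref{eq:poly2} is $(A_{ij}A_{lj}-A_{li}A_{ij}-A_{il}A_{lj})f$. Hence, for $i\neq l$,
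\begin{equation}
\co{i\to j\leftarrow l}=\co{l\to i\to j}+\co{i\to l\to j}.
\label{eq:rule1}
\end{equation}
This has the form of Arnold's relation \cite{Arnold}. The case $l=j$ gives $\co{j\to i\to j}=0$.

The coefficient of $b_{0i}c_jc_l$ is $(A_{li}B_{ij}+A_{ji}B_{il}-A_{lj}B_{ij}-A_{jl}B_{il})f$. Hence, for distinct $i,j,l$,
\begin{equation}
\co{l\to i\sim j}+\co{j\to i\sim l}=\co{i\sim j\leftarrow l}+\co{i\sim l\leftarrow j}.
\label{eq:rule2}
\end{equation}

Both rules preserve the number of bonds. Suppose $f\neq0$, and let $\mu$ be the smallest number of bonds in a diagram with non-zero coefficient. From now on we consider only diagrams with $\mu$ bonds, and call this part $f_\mu$. The terms of \eqref{eq:poly1} with $\mu-1$ bonds give $\sum_ja_{ji}B_{ij}f_\mu=0$. A monomial in which $j\to i$ is the only arrow pointing to $i$ arises from just one term of this sum. Therefore
\begin{equation}
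\co{i\sim j}=0\qquad\text{if $i$ is a wave vertex and no arrow points to $i$.}
\label{eq:rule3}
\end{equation}

As an illustration, the square of the linearised Riemann tensor has $f\propto s_{12}b_{12}-a_{12}a_{21}$. It is gauge invariant, but its second term violates \eqref{eq:rule1}. We now show that the three rules exclude every diagram.

\paragraph{Cycles.} A diagram containing a cycle of arrows has coefficient zero. For length two this was noted above. A longer cycle contains a segment $i\to l\to j$ of distinct vertices, and \eqref{eq:rule1} gives
\begin{equation}
\co{i\to l\to j}=\co{i\to j\leftarrow l}-\co{l\to i\to j}.
\end{equation}
Both diagrams on the right contain the shorter cycle that omits $l$. The claim follows by induction on the length.

\paragraph{Branchings.} In a diagram without cycles, the arrows lead from every vertex to a bond. If two arrows have the same head, \eqref{eq:rule1} expresses the coefficient through other diagrams without cycles. In these, the sum of the distances of the vertices from their bonds is larger. This sum is bounded, so the process ends. It is therefore enough to treat diagrams in which no two arrows have the same head.

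\paragraph{Paths.} Every component of such a diagram is a path
\begin{equation}
v_1\to\dots\to v_\sigma\sim v_{\sigma+1}\leftarrow\dots\leftarrow v_\ell ,
\end{equation}
whose interior vertices are wave vertices. As $m\geq1$, we can pick a component that contains a wave vertex. Keep all other components fixed, and let $C_\sigma$ be the coefficient when the bond is at position $\sigma$, for $1\leq\sigma\leq\ell-1$.

For $2\leq\sigma\leq\ell-1$, apply \eqref{eq:rule2} with $(l,i,j)=(v_{\sigma-1},v_\sigma,v_{\sigma+1})$. Its left side is $C_\sigma+C_{\sigma-1}$. In both diagrams on its right side, $i$ is a wave vertex to which no arrow points. They vanish by \eqref{eq:rule3}, and so
\begin{equation}
C_\sigma=-C_{\sigma-1}.
\end{equation}
It remains to find one position at which the coefficient vanishes.
\begin{itemize}
\item If $v_1$ is a wave vertex, then $C_1=0$ by \eqref{eq:rule3}. If $v_\ell$ is one, then $C_{\ell-1}=0$.
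\item Otherwise $v_1=\alpha$ and $v_\ell=\beta$ are index vertices, and $\ell\geq3$. Consider
\[
C_1=\co{\alpha\sim v_2\leftarrow\dots\leftarrow v_{\ell-1}\leftarrow\beta}.
\]
For $l=\beta$, rule \eqref{eq:rule1} reads $\co{\beta\to i\to j}=\co{i\to j\leftarrow\beta}$. So the head of the arrow from $\beta$ can be moved along the path to $v_2$ without changing the coefficient. But \eqref{eq:rule2} with $(i,j,l)=(\alpha,v_2,\beta)$ gives $\co{\alpha\sim v_2\leftarrow\beta}=0$, since each of its other three terms has an arrow pointing to an index vertex.
\end{itemize}
Thus $f_\mu=0$, which contradicts the choice of $\mu$. Hence $f=0$, and \eqref{eq:claim} is proved.

\subsection{From plane waves to all solutions}\label{sec:all}

We now work on the diagonal section, with coordinates $x$, and replace fields by their Taylor series at $x=0$. Give the Taylor coefficients of degree $j$ the weight $j$.

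\paragraph{Parametrising the solutions.} The operator $\sL$ lowers the degree by two. Choose a linear map $\sG$ that raises the degree by two and satisfies $\sL\sG\sL=\sL$. Define
\begin{equation}
v=\psi+\sG Q(\psi)=u+\sG E(\psi),\qquad u=\psi-\sG\sL\psi\in\ker\sL .
\label{eq:kuranishi}
\end{equation}
The map $\psi\mapsto v$ preserves weights and is the identity up to non-linear terms. It can therefore be inverted as a formal power series, and we may write
\begin{equation}
T(\psi)\big|_{x=0}=P(v).
\end{equation}
Here $P$ is a formal power series in the Taylor coefficients of $v$, and each of its terms has weight $\nu$. For a solution, $v=u$ lies in $\ker\sL$.

We claim that the terms of $P$ of degree $m\leq n$ vanish on $\ker\sL$. Assume this for lower degrees, and let $P_m$ be the multilinear form belonging to the term of degree $m$. For any solution $\psi=\sum_it_iu_i+O(t^2)$, the coefficient of $t_1\cdots t_m$ in $T(\psi)|_{x=0}$ is then $P_m(u_1,\dots,u_m)$.

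Let some of the $u_i$ be plane waves with $s_I\neq0$, and let the others be pure gauge with polynomial parameters $\xi_i$. A solution with these linear terms is obtained by applying the transformations $1+t_i\delta_{\xi_i}$ to the superposition of the waves. By \eqref{eq:claim} and covariance, $T$ vanishes on it. So $P_m(u_1,\dots,u_m)=0$.

This expression is polynomial in the wave data, so the condition $s_I\neq0$ can be dropped by density. Rescaling each $k_i$ separately, we may also replace each wave by any of its homogeneous parts $(k_i\cdot x)^j\ep_i\otimes\bar\ep_i$. Together with the pure gauge modes, these span $\ker\sL$ in every degree (appendix~\ref{app}). This proves the claim.

\paragraph{Proof of (a).} Around any point, a perturbative solution has $v\in\ker\sL$ and $v=O(\kappa)$. Hence $T=P(v)=O(\kappa^{n+1})$ at that point.

\paragraph{Proof of (b).} Take any field configuration with invertible $g$, and any point. After a constant O$(2d,\C)$ transformation and a constant shift of $\phi$, the section is diagonal and $\psi(0)=0$. Then $v(0)=0$, and all remaining variables have positive weight. So only terms of $P$ of degree at most $\nu\leq n$ contribute, and $P(u)=0$. By \eqref{eq:kuranishi},
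\begin{equation}
T(\psi)\big|_{x=0}=P\big(u+\sG E(\psi)\big)-P(u).
\label{eq:ideal}
\end{equation}
The right side is a linear combination of $E$ and its derivatives at the point, with coefficients polynomial in the derivatives of the fields. In particular it vanishes on solutions.

\paragraph{Proof of (c).} The product of a solution on $M$ with a flat space is again a solution. If the flat factor is large enough, $T$ vanishes on the product by (b). On the product, $\eta$ and $\cH$ are block diagonal. Every chain of contracted indices in a universal tensor meets a derivative, a differentiated $\cH$ or a free index. If the free indices point along $M$, each chain is thus confined to the block of $M$. These components therefore equal $T$ evaluated on $M$. \qed

\section{Higher-derivative corrections}\label{sec:alpha}

Theorem~\ref{thm:main} concerns expressions that are exactly covariant. It also constrains Lagrangians that are invariant only up to total derivatives, because their field equations are covariant. Consider
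\begin{equation}
S=S_0+\sum_{j\geq1}\alpha'^jS_j,\qquad S_j=\int e^{-2\phi}L_j .
\label{eq:action}
\end{equation}
Each $L_j$ is a dimension-independent combination of contractions of $\eta$, $\cH$, $\partial\phi$ and their derivatives, with $2j+2$ derivatives in total. It need not be a scalar under \eqref{eq:gauge}.

\begin{theorem}\label{thm:action}
Suppose that $S$ is invariant under the undeformed transformations \eqref{eq:gauge} in all dimensions. Then every solution of $S_0$ is a solution of $S$. Conversely, every solution of $S$ that is a formal power series in $\alpha'$ satisfies $\cR_{MN}=0=\cR$ to all orders.
\end{theorem}

\begin{proof}
The Euler--Lagrange derivatives of an invariant functional transform covariantly. So $e^{2\phi}\delta S_j/\delta\phi$ and the mixed projection of $e^{2\phi}\delta S_j/\delta\cH^{MN}$ are universal physical tensors. Call them $T_j$. By theorem~\ref{thm:main}(c) they vanish on solutions of $S_0$, which is the first claim.

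For the converse, add flat directions if necessary and use \eqref{eq:ideal}. The normalisation of the fields at a point can be carried out order by order in $\alpha'$. If $\cR_{MN}$ and $\cR$ are $O(\alpha'^m)$ everywhere, then \eqref{eq:ideal} shows that every $T_j$ is $O(\alpha'^m)$. The field equations of $S$ then imply that $\cR_{MN}$ and $\cR$ are $O(\alpha'^{m+1})$. The claim follows by induction from $m=0$.
\end{proof}

\paragraph{Deformed gauge transformations are unavoidable.} Tree amplitudes are determined by the perturbative solutions. An action of the form \eqref{eq:action} that changes any of them must therefore come with corrected gauge transformations. The known non-trivial constructions do have such corrections, either of generalised diffeomorphisms \cite{HSZ} or of frame rotations \cite{MN}. Most recently, the $\alpha'^3\zeta(3)$ terms of string theory were written in the generalised metric formalism with deformed generalised diffeomorphisms \cite{HMP}. By theorem~\ref{thm:action}, no dimension-independent O$(d,d)$-covariant field redefinition can remove that deformation. The same conclusion applies to any correction of the amplitudes at a higher order.

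\paragraph{Critical dimensions.} If $S$ is invariant only in one given dimension, theorem~\ref{thm:main}(a) still applies with $q\leq2$. The uncorrected perturbative solutions then solve the corrected equations through order $\kappa^5$ in $d=10$, and through order $\kappa^{16}$ in $d=26$. This holds for any number of derivatives.

\section{Outlook}\label{sec:outlook}

We have shown that, within the range of theorem~\ref{thm:main}, the physical tensors of generalised geometry record only the failure of the field equations. No extension of the Cartan gauge algebra can change this, as long as generalised diffeomorphisms act on $\cH$ and $\phi$ by \eqref{eq:gauge}. The covariant tensors that do see the curvature of a solution necessarily depend on auxiliary data.

Two limitations remain. First, we have not excluded non-universal tensors in a fixed dimension whose on-shell expansion starts beyond the order \eqref{eq:bound}. The constants in this bound may not be optimal. The method, however, needs a null vector orthogonal to all left momenta, and for $d-1$ or more generic waves there is none. Second, theorem~\ref{thm:linear}(b) controls only the linear part of a tensor that depends on the connection. We do not know whether every such tensor is a polynomial in the covariant derivatives of $\cR_{KL,MN}$ and $\Xi$.

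The chiral Ward identity may be useful in other settings. With momentum conservation imposed, it should constrain the leading contact terms of theories with deformed gauge transformations. It would also be interesting to find its analogue for backgrounds with $\cR\neq0$, and for the exceptional Cartan geometries of \cite{HOS1,Osten}.

\appendix

\section{Polynomials on the light cone}\label{app}

\paragraph{Koszul complex.} Let $k$ have $D\geq4$ components. The ring $\mathcal{O}=\C[k]/(k^2)$ is a domain, and it is the ring of polynomial functions on the light cone. Consider the complex $\bigwedge^\bullet\C^D\otimes\C[k]$ whose differential is contraction with $k$. Its only homology is $\C$, on zero-forms, and $k^2$ acts trivially on it. The long exact sequence of
\begin{equation}
0\longrightarrow\C[k]\overset{k^2}{\longrightarrow}\C[k]\longrightarrow\mathcal{O}\longrightarrow0
\end{equation}
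then gives the homology over $\mathcal{O}$. It vanishes on $j$-forms for $j\geq2$. On one-forms it is spanned by $k$ itself, which has degree one. This was used in section~\ref{sec:higher}, with $D=2d$. By Hodge duality, the complex with differential $k\wedge{}$ is exact over $\mathcal{O}$ on $j$-forms for $j\leq D-2$. We use this below, with $D=d$ and $j=1,2$.

\paragraph{Polynomial solutions of the linearised equations.} On the diagonal section, every solution of $\sL\psi=0$ that is homogeneous of degree $j$ is a sum of a pure gauge mode and of modes
\begin{equation}
h=(k\cdot x)^j\,\ep\otimes\bar\ep,\quad\phi=0,\qquad k\neq0,\quad k^2=k\cdot\ep=k\cdot\bar\ep=0 .
\label{eq:modes}
\end{equation}

We first fix the gauge. The operator $\Box$ is surjective on polynomials, and $\partial_1$ is surjective on harmonic polynomials. This is because their transposes, multiplication by $k^2$ on $\C[k]$ and by the first component of $k$ on $\mathcal{O}$, are injective. Choose $\lambda$ with $\Box\lambda_a=-G_a$. Then
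\begin{equation}
\Box(2\phi-\partial_a\lambda_a)=(\sL\psi)_0=0 .
\end{equation}
After adding a harmonic vector to $\lambda$ we may thus assume $\partial_a\lambda_a=2\phi$. Choose $\bar\lambda$ in the same way. The transformation \eqref{eq:lingauge} then gives $\phi=0$ and $\partial_ah_{a\bar b}=\partial_{\bar b}h_{a\bar b}=0$, and the field equations give $\Box h=0$.

It remains to show that a linear functional which annihilates all modes \eqref{eq:modes} also annihilates every such $h$. Write the functional as $w_{a\bar b}(\partial)h_{a\bar b}$, with $w$ homogeneous of degree $j$. By assumption $w(k)$ vanishes on $k^\perp\otimes k^\perp$ for null $k\neq0$. This means $k\wedge w\wedge k=0$ over $\mathcal{O}$, where the two wedge products act on the left and the right index.

Exactness on left one-forms gives $w\wedge k=k\otimes\omega$ with a right two-form $\omega$. Wedging with $k$ on the right, and using that $\mathcal{O}$ is a domain, gives $\omega\wedge k=0$. Exactness on two-forms gives $\omega=y\wedge k$. Then $(w-k\otimes y)\wedge k=0$, and exactness on right one-forms gives
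\begin{equation}
w=k\otimes y+y'\otimes k\mod k^2 .
\end{equation}
Such a functional annihilates every $h$ that is harmonic and transverse in both indices. \qed

\end{document}
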